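\documentclass[11pt]{amsart}

\usepackage{amsmath, amsthm, amssymb}
\usepackage[colorlinks=true]{hyperref}
\usepackage[margin=3.2cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\HH}{\mathbb H}
\newcommand{\cF}{\mathcal F}
\newcommand{\Homeo}{\mathrm{Homeo}}
\newcommand{\Fix}{\operatorname{Fix}}

\title[A short construction of exotic Anosov flows]{A short construction of exotic codimension one Anosov flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fenley, Mann and Potrie disproved Verjovsky's conjecture by using Cannon--Thurston maps to build Anosov flows on circle bundles over hyperbolic $3$-manifolds. We give a shorter proof of their theorems. It yields the topological and the smooth statements at once, and it removes their measure-theoretic hypothesis on the Cannon--Thurston map.
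\end{abstract}

\maketitle

\section{Introduction}

Let $\phi^t$ be the flow of a nowhere vanishing $C^1$ vector field $Y$ on a closed manifold $N$. One calls it \emph{Anosov} if there are an invariant splitting $TN=E^s\oplus \R Y\oplus E^u$ and constants $C,\lambda>0$ with
\[
\|D\phi^t|_{E^s}\|\le Ce^{-\lambda t},\qquad \|D\phi^{-t}|_{E^u}\|\le Ce^{-\lambda t}\qquad (t\ge 0).
\]
It has \emph{codimension one} if $E^s$ or $E^u$ is a line bundle. Two flows are \emph{orbit equivalent} if some homeomorphism carries the oriented orbits of one to those of the other.

Verjovsky's conjecture, which goes back to \cite{Ve}, predicted that in dimension at least four every codimension one Anosov flow is orbit equivalent to the suspension of a toral automorphism. Ghys \cite{Gh1} and Simi\'c \cite{Si} confirmed this for volume preserving flows with sufficiently regular invariant bundles. Fenley, Mann and Potrie \cite{FMP} recently showed that it is false in general. The purpose of this article is to give a simpler proof of their result.

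\begin{theorem}[Fenley--Mann--Potrie]\label{thm_examples}
There are infinitely many closed $4$-manifolds, no two with a common finite cover, each carrying a smooth codimension one Anosov flow that is not orbit equivalent to a suspension. There is also a closed $4$-manifold carrying infinitely many such flows, no two of them orbit equivalent.
\end{theorem}

The manifolds are foliated circle bundles. Let $M=\HH/\Gamma$ be a closed hyperbolic manifold, where $\HH=\HH^n$ and $n\ge2$, and let $\rho:\Gamma\to\Homeo(S^1)$ be an action. We write $\gamma p$ for $\rho(\gamma)(p)$ and put
\[
N_\rho=(\HH\times S^1)/\Gamma,\qquad \gamma(x,p)=(\gamma x,\gamma p).
\]
The sets $\HH\times\{p\}$ are the leaves of the \emph{horizontal foliation} $\cF^h$, which descends to $N_\rho$. By a \emph{Cannon--Thurston map} for $\rho$ we mean any continuous $\Gamma$-equivariant map $f:S^1\to\partial\HH$. Theorem~\ref{thm_examples} rests on the following statement.

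\begin{theorem}\label{thm_main}
Suppose that $\rho$ is minimal and has a Cannon--Thurston map $f$. Then $N_\rho$ carries a codimension one topological Anosov flow $\varphi^t$, with weak stable foliation $\cF^h$, which is not orbit equivalent to a suspension.

Moreover, $N_\rho$ has the structure of a smooth circle bundle over $M$, and it carries a $C^\infty$ Anosov vector field whose flow is orbit equivalent to $\varphi^t$.
\end{theorem}

This is \cite[Theorem 1.2]{FMP} with one hypothesis fewer: there, the second part assumes that almost every point of $\partial\HH$ has a single preimage under $f$.

\emph{Topological Anosov} is meant in the sense of \cite[Definition 3.1]{FMP}. That is, the flow has two topologically transverse invariant $C^0$ foliations $\cF^s,\cF^u$ meeting along orbits. Up to reparameterization, nearby orbits in a leaf of $\cF^s$ stay close and converge in the future, and separate by a definite amount in the past. The same holds for $\cF^u$ with time reversed.

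Here is an outline. A direct argument of a few lines bounds the number of points in a fiber of $f$. We can therefore pull the visual measures of $\partial\HH$ back to $S^1$, counting preimages with multiplicity. Integrating these measures gives explicit smooth coordinates on $N_\rho$, in which every horizontal flow that moves towards $f(p)$ on the leaf $\HH\times\{p\}$ expands transversally, by an exact formula. We then replace $\varphi^t$ by a nearby $C^1$ horizontal flow. One Gronwall inequality shows both that this flow contracts along leaves and that it is orbit equivalent to $\varphi^t$.

In \cite{FMP} the finiteness of the fibers comes last, as a consequence of the topological Anosov property. Proving it first makes two parts of that paper unnecessary: the separate proof that $\varphi^t$ is topologically Anosov \cite[\S3]{FMP}, and the verification of the null set hypothesis in examples \cite[Proposition 5.5]{FMP}. The exact formula for the expansion replaces the discontinuous metric and the comparison of holonomies along quasigeodesics in \cite[\S4]{FMP}.

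We use no result of \cite{FMP}, but we use several of its ideas. These are the flow $\varphi^t$ itself; the pullback of visual measure, credited there to Tholozan \cite{Tho}; the plan of changing the smooth structure and then perturbing along leaves, which follows Cawley \cite{Caw} and Asaoka \cite{Asa}; and the use of fiberwise covers to obtain infinite families. Parameterizing the fibers of a foliated circle bundle by harmonic measures is an idea of Thurston; see \cite{AMN} for an account. Counting with multiplicity is Banach's indicatrix. Finiteness of fibers for other classes of Cannon--Thurston maps is proved in \cite{BHLM}, also by a pigeonhole argument far along a ray.

The proof of Theorem~\ref{thm_main} quotes from dynamics only the stable manifold theorem and structural stability. For Theorem~\ref{thm_examples} we also need, as in \cite{FMP}, the known existence theorems for Cannon--Thurston maps, which are stated in Section~\ref{sec_examples}. With no hypothesis left to check, any such theorem can be used. For instance, we obtain a version of \cite[Corollary 1.3]{FMP} that involves no pseudo-Anosov flow.

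\begin{corollary}\label{cor_qg}
If a closed hyperbolic $3$-manifold has a quasigeodesic flow, then some circle bundle over it carries a smooth codimension one Anosov flow that is not orbit equivalent to a suspension.
\end{corollary}

\section{Construction of the flow, and the fibers of $f$}\label{sec_flow}

In Sections \ref{sec_flow}--\ref{sec_anosov}, $\rho$ and $f$ are as in Theorem~\ref{thm_main}. Fix a point $o\in\HH$ and a compact set $D\subset\HH$ with $\Gamma D=\HH$. An \emph{arc} is an interval of $S^1=\R/\Z$ with more than one point.

For $\xi\in\partial\HH$, let $V_\xi$ be the unit vector field on $\HH$ pointing towards $\xi$. The vector $V_\xi(x)$ is smooth in $(\xi,x)$, and $\gamma_*V_\xi=V_{\gamma\xi}$. Let $\varphi^t$ be the continuous flow on $\HH\times S^1$ generated by $V_{f(p)}$ on each leaf $\HH\times\{p\}$. It commutes with $\Gamma$, and we use the same symbol for the induced flow on $N_\rho$.

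\emph{Adapted coordinates} on the leaf $\HH\times\{p\}$ are upper half-space coordinates $(z,y)\in\R^{n-1}\times(0,\infty)$ in which $f(p)=\infty$. We call $y$ the \emph{height}. Ratios of heights in a leaf do not depend on the choice of coordinates, and $\varphi^t(z,y)=(z,e^ty)$.

The first lemma is the usual argument for conical limit points; compare \cite[Lemma 3.2]{FMP}. It does not use minimality.

\begin{lemma}[Stretching arcs]\label{lem_stretch}
There is $\ell>0$ with the following property. For each $\xi\in\partial\HH$ there is a sequence $\gamma_m\in\Gamma$ with $\gamma_m^{-1}o\to\xi$ such that, if $I$ is any arc whose image $f(I)$ contains $\xi$ and some other point, then $\gamma_mI$ has length at least $\ell$ for all large $m$.
\end{lemma}

\begin{proof}
By uniform continuity there is $\ell>0$ such that, seen from any point of $D$, the angle between $f(p)$ and $f(q)$ is at most $\pi/2$ whenever $d(p,q)\le\ell$. Let $x_m$ tend to $\xi$ along a geodesic, and choose $\gamma_m$ with $\gamma_mx_m\in D$. Then $\gamma_m^{-1}o\to\xi$. If $\eta\in f(I)$ and $\eta\neq\xi$, the angle at $x_m$ between $\xi$ and $\eta$ tends to $\pi$. This is also the angle at $\gamma_mx_m\in D$ between the points $\gamma_m\xi$ and $\gamma_m\eta$ of $f(\gamma_mI)$.
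\end{proof}

\begin{proposition}\label{prop_finite}
The map $f$ is onto, it is nonconstant on every arc, and each of its fibers has at most $1/\ell$ points.
\end{proposition}

\begin{proof}
The image of $f$ is closed and invariant, so it is all of $\partial\HH$. The set of points near which $f$ is constant is open and invariant, and it is not all of $S^1$. By minimality it is empty. Now take $k$ points of $f^{-1}(\xi)$ and disjoint arcs around them. For large $m$, the element $\gamma_m$ of Lemma~\ref{lem_stretch} sends these to $k$ disjoint arcs of length at least $\ell$. Hence $k\ell\le1$.
\end{proof}

The same two proofs work in variable negative curvature, which recovers \cite[Corollary 1.5]{FMP}.

\begin{lemma}\label{lem_axis}
Let $\gamma\in\Gamma\setminus\{1\}$ have axis $A$, with endpoints $\gamma^\pm$. The $\gamma$-invariant orbits of $\varphi^t$ in $\HH\times S^1$ are exactly the lines $A\times\{p\}$ with $p\in\Fix\rho(\gamma)$. We have $\Fix\rho(\gamma)\subset f^{-1}\{\gamma^+,\gamma^-\}$, with equality after replacing $\gamma$ by a suitable power.
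\end{lemma}

\begin{proof}
If $\gamma p=p$, then $\gamma$ fixes $f(p)$. So $f(p)=\gamma^\pm$, and $A\times\{p\}$ is an orbit. There are no other invariant orbits, since $A$ is the only geodesic preserved by $\gamma$. Finally, $\gamma$ permutes the finite set $f^{-1}\{\gamma^+,\gamma^-\}$.
\end{proof}

The next argument is the one indicated in \cite[Remark 3.8]{FMP}.

\begin{proposition}\label{prop_susp}
The flow $\varphi^t$ on $N_\rho$ is not orbit equivalent to a suspension.
\end{proposition}

\begin{proof}
Take $\gamma\ne1$ and points $p^\pm\in f^{-1}(\gamma^\pm)$. After passing to a power, $\gamma$ fixes $p^\pm$ and preserves an arc $J$ joining them. The annulus $(A\times J)/\langle\gamma\rangle$ maps to $N_\rho$, and its boundary curves cover closed orbits which run along $A$ in opposite directions. So no map $N_\rho\to S^1$ has positive degree on every closed orbit. A suspension has such a map.
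\end{proof}

\section{Proof of Theorem \ref{thm_main}: the smooth structure}\label{sec_smooth}

Let $\mu_x$ be the visual probability measure on $\partial\HH$ seen from $x$, so that $\gamma_*\mu_x=\mu_{\gamma x}$. The Poisson kernel $\frac{d\mu_x}{d\mu_o}(\xi)$ is positive, smooth in $(x,\xi)$ and harmonic in $x$. Define
\[
P(x,p)=\frac{d\mu_x}{d\mu_o}(f(p)).
\]
This function and all its $x$-derivatives are continuous on $\HH\times S^1$. In adapted coordinates on $\HH\times\{p\}$, the Poisson kernel takes the form
\begin{equation}\label{eq_poisson}
P(x,p)=\big(y(x)/y(o)\big)^{n-1}.
\end{equation}

\begin{lemma}[Pullback with multiplicity]\label{lem_measure}
There are nonatomic probability measures $\nu_x$ on $S^1$, for $x\in\HH$, which have full support and satisfy
\[
\gamma_*\nu_x=\nu_{\gamma x},\qquad d\nu_x=P(x,\cdot)\,d\nu_o .
\]
\end{lemma}

\begin{proof}
For a Borel set $B\subset S^1$ put
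\[
m_B(\xi)=\#\big(B\cap f^{-1}(\xi)\big),\qquad \nu_x(B)=\int_{\partial\HH}m_B\,d\mu_x .
\]
We first check that $m_B$ is Borel. If $B$ is a half-open arc, cut it into $2^j$ equal half-open arcs. Their images are $\sigma$-compact, and the number of these images that contain $\xi$ tends to $m_B(\xi)$ as $j\to\infty$. The general case follows from the $\pi$--$\lambda$ theorem, since $B\mapsto m_B(\xi)$ is a finite measure for each $\xi$.

By Proposition~\ref{prop_finite}, $\nu_x$ is a measure of total mass between $1$ and $1/\ell$. It has no atoms because $\mu_x$ has none. The identity $m_{\gamma B}(\gamma\xi)=m_B(\xi)$ gives $\gamma_*\nu_x=\nu_{\gamma x}$. For Borel $u\ge0$ we have
\[
\int u\,d\nu_o=\int\sum_{p\in f^{-1}(\xi)}u(p)\,d\mu_o(\xi),
\]
and taking $u=1_B\,P(x,\cdot)$ gives $d\nu_x=P(x,\cdot)\,d\nu_o$. Thus the support of $\nu_x$ does not depend on $x$. It is therefore invariant, and equals $S^1$ by minimality. Lastly, $x\mapsto\nu_x(S^1)$ is a harmonic function that descends to the closed manifold $M$. So it is constant, and we divide by this constant.
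\end{proof}

Reparameterize $S^1=\R/\Z$ so that $\nu_o$ is Lebesgue measure $dp$, and define
\[
\theta(x,p)=\int_0^pP(x,q)\,dq\ \in\R/\Z .
\]
Both $\theta$ and its $x$-derivative $d_x\theta$ are $C^1$ functions of $(x,p)$, and $\partial_p\theta=P>0$. Hence $(x,p)\mapsto(x,\theta(x,p))$ is a $C^1$ diffeomorphism of $\HH\times S^1$. We give $\HH\times S^1$ the smooth structure in which $(x,\theta)$ are smooth coordinates.

\begin{proposition}\label{prop_smooth}
This structure makes $N_\rho$ a smooth circle bundle over $M$, which is principal if $\rho$ preserves orientation. Moreover:
\begin{enumerate}
\item Each $\rho(\gamma)$ is $C^1$ in the coordinate $p$.
\item The expression $P(x,p)\,|dp|$ is a continuous $\Gamma$-invariant norm on the normal bundle $T(\HH\times S^1)/T\cF^h$.
\item If $W(x,p)\in T_x\HH$ is $C^1$ in $(x,p)$, then the horizontal vector field $(W,0)$ is $C^1$ for the new smooth structure.
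\end{enumerate}
\end{proposition}

\begin{proof}
On the fiber over $x$, the measure $\nu_x$ is $|d\theta|$. Since $\gamma_*\nu_x=\nu_{\gamma x}$, the element $\gamma$ maps fibers isometrically to fibers, and so it acts by
\[
(x,s)\longmapsto\big(\gamma x,\ \theta(\gamma x,\rho(\gamma)(0))\pm s\big)
\]
in the new coordinates. The sign records whether $\rho(\gamma)$ preserves orientation. This map is smooth because $\theta$ is smooth in its first variable, which proves the first assertion. Item (1) follows because the change of coordinates is $C^1$. Item (2) holds because $P\,|dp|=|d\theta|$ on vectors tangent to the fibers. For (3), in the new coordinates the field is $(W,\,d_x\theta(W))$. Both components are $C^1$ functions of $(x,p)$, and hence of $(x,\theta)$.
\end{proof}

\section{Proof of Theorem \ref{thm_main}: the Anosov vector field}\label{sec_anosov}

\subsection{A $C^1$ approximation}
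The generator of $\varphi^t$ is in general only continuous in $p$. We regularize it by approximating $f$.

\begin{lemma}\label{lem_approx}
There is a $\Gamma$-invariant horizontal $C^1$ vector field $Y$ which, in adapted coordinates on every leaf, has the form $Y=y\,(a\cdot\partial_z+c\,\partial_y)$ with
\[
|a|,\quad |c-1|,\quad y\|D_za\|,\quad y\|D_zc\|\ \le\ \tfrac14 .
\]
\end{lemma}

\begin{proof}
Choose a smooth compactly supported function $\chi$ on $\HH$ with $\sum_{\gamma}\chi(\gamma^{-1}x)=1$. For a continuous map $g:S^1\to\partial\HH$ set
\[
W_g(x,p)=\sum_{\gamma\in\Gamma}\chi(\gamma^{-1}x)\,V_{\gamma g(\gamma^{-1}p)}(x).
\]
The sum is locally finite and the field $(W_g,0)$ is $\Gamma$-invariant. If $g$ is smooth, this field is $C^1$ by Proposition~\ref{prop_smooth}(1) and (3). Equivariance of $f$ gives $W_f(x,p)=V_{f(p)}(x)$, which has $a=0$ and $c=1$.

As $g\to f$ uniformly, $W_g-W_f$ and its covariant derivative in $x$ tend to zero uniformly on $D\times S^1$, and hence uniformly everywhere by invariance. The functions $a,c$ are the components in the orthonormal frame $y\partial_{z_i},y\partial_y$, whose covariant derivatives are bounded by a universal constant. So $Y=(W_g,0)$ works for any smooth $g$ close enough to $f$.
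\end{proof}

Let $\psi^t$ be the flow of $Y$, on $N_\rho$ or on $\HH\times S^1$. It is complete because $N_\rho$ is compact. The height $y_t$ along an orbit satisfies $\frac{d}{dt}\log y_t=c\ge\frac34$, so
\begin{equation}\label{eq_height}
y_t\ge e^{t/2}y_0,\qquad y_{-t}\le e^{-t/2}y_0\qquad(t\ge0).
\end{equation}
Each orbit is thus the graph $\{(z(y),y):y>0\}$ of a solution of $z'=F(z,y)$, where $F=a/c$. Lemma~\ref{lem_approx} gives
\[
|F|\le1,\qquad \|D_zF\|\le\frac{1/3+1/9}{y}\le\frac1{2y}.
\]
Let $u$ be either the difference of two solutions in the same leaf, or a solution of the linearized equation. Then $|u'|\le|u|/(2y)$, and Gronwall's inequality gives
\begin{equation}\label{eq_gronwall}
|u(y)|\le(y/s)^{1/2}\,|u(s)|\qquad(0<s\le y).
\end{equation}

\subsection{Hyperbolicity}
We use a standard graph transform argument (cf.\ \cite{HPS}).

\begin{lemma}\label{lem_split}
Let $L^t$ be a continuous linear flow on a vector bundle $E'$ over a compact space, and let $E\subset E'$ be an invariant subbundle. Suppose that, for $t\ge0$, the maps $L^t$ are uniformly bounded on $E$ and the maps $L^{-t}$ contract $E'/E$ exponentially. Then $E$ has a continuous invariant complement on which $L^{-t}$ contracts exponentially.
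\end{lemma}

\begin{proof}
The continuous linear right inverses $\sigma$ of the projection $E'\to E'/E$ form a complete metric space for the supremum norm. The difference of two of them takes values in $E$, so $\sigma\mapsto L^t\sigma L^{-t}$ is a contraction for large $t$. These maps commute for all $t\in\R$, so they have a common fixed point. Its image is the required complement.
\end{proof}

\begin{proposition}\label{prop_anosov}
The flow $\psi^t$ on $N_\rho$ is Anosov, with $\dim E^u=1$ and weak stable foliation $\cF^h$.
\end{proposition}

\begin{proof}
Consider the invariant bundles $\R Y\subset E^h\subset TN_\rho$, where $E^h=T\cF^h$, and let $t\ge0$.

Identify $E^h/\R Y$ with the tangent bundle to the horospheres $\{y=\mathrm{const}\}$. A vector $u\cdot\partial_z$ has hyperbolic norm $|u|/y$, and $D\psi^t$ acts on this quotient by the linearized equation. By \eqref{eq_gronwall} and \eqref{eq_height}, it multiplies norms by at most
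\[
(y_0/y_t)^{1/2}\le e^{-t/4}.
\]
On $TN_\rho/E^h$ use the norm $P\,|dp|$. The flow does not change $p$. So by \eqref{eq_poisson}, $D\psi^t$ multiplies this norm by exactly
\[
(y_t/y_0)^{n-1}\ge e^{t/2}.
\]
Both norms are continuous on the compact manifold $N_\rho$.

Lemma~\ref{lem_split}, applied to $L^t=D\psi^{-t}$ and $\R Y\subset E^h$, gives $E^h=E^s\oplus\R Y$. In particular $D\psi^t$ is uniformly bounded on $E^h$ for $t\ge0$. A second application, to $L^t=D\psi^t$ and $E^h\subset TN_\rho$, gives the line bundle $E^u$. The weak stable foliation is tangent to $E^h$, so it coincides with the $C^1$ foliation $\cF^h$.
\end{proof}

\subsection{The orbit equivalence}

\begin{proposition}\label{prop_equiv}
There is a homeomorphism of $N_\rho$ which preserves each leaf of $\cF^h$ and carries the oriented orbits of $\psi^t$ to those of $\varphi^t$.
\end{proposition}

\begin{proof}
Since $|F|\le1$, every solution $z$ has a limit $z(0)$ as $y\to0$, and $|z(s)-z(0)|\le s$. Define $H$ on each leaf of $\HH\times S^1$ by
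\[
H(z(y),y)=(z(0),y).
\]
This maps each $\psi$-orbit onto a $\varphi$-orbit, preserving orientation.

For a point $w$ of height $y_0$, let $H_t(w)$ be the point of height $y_0$ on the $\varphi$-orbit of $\psi^{-t}(w)$. By \eqref{eq_poisson},
\[
H_t(w)=\varphi^{\tau}(\psi^{-t}(w)),\qquad \tau=\frac1{n-1}\log\frac{P(w)}{P(\psi^{-t}(w))},
\]
so $H_t$ is continuous on $\HH\times S^1$. It commutes with $\Gamma$, since $\Gamma$ preserves ratios of heights. In coordinates $H_t(w)=(z(y_{-t}),y_0)$, which lies within hyperbolic distance $y_{-t}/y_0\le e^{-t/2}$ of $H(w)$. Thus $H$ is the uniform limit of the $H_t$, and it is continuous and equivariant.

Suppose that two points have the same image under $H$. They lie in one leaf, at one height $y$, on solutions with the same limit at $0$. The difference $u$ of these solutions satisfies $|u(s)|\le2s$. By \eqref{eq_gronwall}, $|u(y)|\le2\sqrt{ys}$ for all small $s>0$, so $u(y)=0$ and the points coincide.

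Therefore $H$ induces a continuous injection of the closed connected manifold $N_\rho$ into itself. By invariance of domain, this is a homeomorphism.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_main}]
By the stable manifold theorem, the Anosov flow $\psi^t$ is topologically Anosov. That property involves only the oriented orbits, the two foliations and the uniform structure of $N_\rho$, so it is preserved by orbit equivalence. Propositions \ref{prop_anosov} and \ref{prop_equiv} thus show that $\varphi^t$ is a codimension one topological Anosov flow with weak stable foliation $\cF^h$. It is not orbit equivalent to a suspension, by Proposition~\ref{prop_susp}.

Finally, every vector field sufficiently $C^1$-close to an Anosov vector field is Anosov, with bundles of the same dimensions, and the two flows are orbit equivalent (structural stability; see \cite{An} and \cite[Chapter 5]{FH}). Any $C^\infty$ vector field close enough to $Y$ therefore gives the second assertion.
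\end{proof}

\section{Cannon--Thurston maps and proof of Theorem \ref{thm_examples}}\label{sec_examples}

\subsection{Existence and minimality}
We quote the following results.

\begin{theorem}\label{thm_CT}
Let $M=\HH^3/\Gamma$ be a closed hyperbolic $3$-manifold. In each of the following cases, $\Gamma$ has an action on $S^1$ with a Cannon--Thurston map.
\begin{enumerate}
\item $M$ fibers over the circle \textup{(Cannon--Thurston \cite{CT})}.
\item $M$ has a transversely orientable $\R$-covered foliation \textup{(Fenley \cite[Theorems B, D and G]{Fen3}, using the transverse pseudo-Anosov flow of \cite{Ca,Fen2})}.
\item $M$ has a quasigeodesic flow \textup{(Frankel \cite{Fra})}.
\end{enumerate}
\end{theorem}

Minimality does not have to be checked case by case.

\begin{lemma}\label{lem_minimal}
If $\rho$ has a Cannon--Thurston map $f$ that is nonconstant on every arc, then $\rho$ is minimal. If $\Gamma$ has any action on $S^1$ with a Cannon--Thurston map, then it has a minimal one.
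\end{lemma}

\begin{proof}
Suppose that $I$ is a component of the complement of a nonempty closed invariant set. Translates of $I$ are equal or disjoint, so only finitely many have length at least $\ell$. Given $\xi\in f(I)$, take $\gamma_m$ as in Lemma~\ref{lem_stretch}. After passing to a subsequence, $\gamma_mI=\gamma_1I$ for all $m$. Then $\gamma_m^{-1}\gamma_1$ stabilizes $I$, and $\gamma_m^{-1}\gamma_1o\to\xi$. Hence $f(I)$ lies in the limit set of the stabilizer of $I$. This group preserves the finite set $f(\partial I)$, so it is elementary and its limit set is finite. Thus the connected set $f(I)$ is a point, a contradiction.

For the second statement, note that a Cannon--Thurston map is not constant, and collapse each maximal arc on which it is constant. The quotient is a circle with a $\Gamma$-action, and the induced map is nonconstant on every arc.
\end{proof}

Corollary~\ref{cor_qg} follows from Theorem~\ref{thm_CT}(3), Lemma~\ref{lem_minimal} and Theorem~\ref{thm_main}.

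\subsection{Infinitely many manifolds}\label{ss_manifolds}
The cover $\HH\times S^1\to N_\rho$ corresponds to the infinite cyclic subgroup $Z\subset\pi_1(N_\rho)$ carried by a fiber. Finite index subgroups of $\Gamma$ have no nontrivial abelian normal subgroup. So if $G\subset\pi_1(N_\rho)$ has finite index, then $G\cap Z$ is the largest abelian normal subgroup of $G$. By Mostow rigidity, if two such bundles over hyperbolic $3$-manifolds have a common finite cover, then their bases are commensurable.

Closed hyperbolic $3$-manifolds fall into infinitely many commensurability classes \cite[\S8.4]{MR}, and each class contains a manifold that fibers over the circle \cite{Ago}. Theorem~\ref{thm_CT}(1), Lemma~\ref{lem_minimal} and Theorem~\ref{thm_main} now give the first assertion of Theorem~\ref{thm_examples}.

\subsection{Infinitely many flows on one manifold}

\begin{proposition}\label{prop_infinite}
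Let $\rho$ be a minimal action with a Cannon--Thurston map $f$. Suppose that $\rho$ lifts to an action on $\R$ commuting with integer translations. Then $M\times S^1$ carries infinitely many smooth codimension one Anosov flows, none orbit equivalent to another or to a suspension.
\end{proposition}

\begin{proof}
For $k\ge1$, let $\rho_k$ be the induced action on $\R/k\Z$, and let $f_k$ be the composition of $f$ with the projection to $\R/\Z$. Then $f_k$ is a Cannon--Thurston map that is nonconstant on every arc. So $\rho_k$ is minimal, and Theorem~\ref{thm_main} applies to it. The bundle $(\HH\times\R)/\Gamma\to M$ has contractible fibers, so it has a section, which projects to a section of $N_{\rho_k}$. The principal circle bundle $N_{\rho_k}$ is therefore diffeomorphic to $M\times S^1$.

To tell the flows apart, put
\[
\kappa(k)=\sup_{\gamma\ne1}\#\Fix\rho_k(\gamma).
\]
By Lemma~\ref{lem_axis}, this is the largest number of orbits in $\HH\times\R/k\Z$ that are preserved by one nontrivial deck transformation. By \S\ref{ss_manifolds}, any homeomorphism between two of the bundles respects the subgroups $Z$, and so lifts to these covers. Hence $\kappa$ is an invariant of orbit equivalence. The fibers of $f_k$ have bounded size and at least $k$ points each, so Lemma~\ref{lem_axis} gives $2k\le\kappa(k)<\infty$. Thus $\kappa$ takes infinitely many values.
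\end{proof}

It remains to find one action as in Proposition~\ref{prop_infinite} with $n=3$. Let $M_0=\HH^3/\Gamma_0$ be the result of $5$-surgery on the figure-eight knot, which is a closed hyperbolic manifold \cite[Chapter 4]{Thu}. It carries an Anosov flow \cite{Go} whose weak stable foliation is $\R$-covered \cite{Fen1}; see also \cite{Yu}. Since $H_1(M_0;\Z)=\Z/5$, the group $\Gamma_0$ has no subgroup of index two, and so this foliation is transversely orientable. Theorem~\ref{thm_CT}(2) and Lemma~\ref{lem_minimal} give a minimal action of $\Gamma_0$ with a Cannon--Thurston map $f$. For the same reason, this action preserves orientation.

The obstruction to lifting the action to $\R$ is its Euler class \cite[\S6]{Gh2}, which lies in
\[
H^2(\Gamma_0;\Z)=H^2(M_0;\Z)\cong\operatorname{Ext}(H_1(M_0;\Z),\Z).
\]
Let $\Gamma$ be the commutator subgroup of $\Gamma_0$, which has index $5$. The map $H_1(\Gamma;\Z)\to H_1(\Gamma_0;\Z)$ is zero. By naturality of the universal coefficient theorem, the Euler class restricts to zero on $\Gamma$, and so the action of $\Gamma$ lifts to $\R$. This action is minimal by Lemma~\ref{lem_minimal}, since $f$ is nonconstant on every arc. Proposition~\ref{prop_infinite}, applied to $M=\HH^3/\Gamma$, completes the proof of Theorem~\ref{thm_examples}. \qed

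\end{document}
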